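\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\gam}{\Gamma\backslash}
\newcommand{\CT}{C^\infty_c}
\newcommand{\Hp}{\mathcal{H}^\Gamma_{\mathrm{phys}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

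\title[Resonances and scattering poles via the closed ball]
{Quantum resonances and scattering poles\\ via averaging on the closed ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delarue and Hilgert compared the quantum resonances of a classical
convex-cocompact rank one locally symmetric space with the poles of its
scattering matrix. We give a short proof of their theorem, in which the polar
parts of the resolvent and of the scattering matrix are restrictions of a single
analytic kernel. The tools are the explicit kernels of the symmetric space,
analytic Fredholm theory and an indicial equation. The proof covers poles of any
order. It also shows that, for groups of large critical exponent, the theorem has
to be corrected at finitely many poles of the Knapp--Stein intertwiner, and it
supplies the correction.
\end{abstract}

\maketitle

\section{Introduction}

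Let $X=G/K$ be a real, complex or quaternionic hyperbolic space, where $G$ is a
connected simple Lie group with finite center. Consider a torsion-free discrete
subgroup $\Gamma\subset G$ with limit set $\Lambda\subset\partial X$ and critical
exponent $\delta_\Gamma$, and put $\Omega:=\partial X\setminus\Lambda$. Throughout,
$\Gamma$ is convex-cocompact and not cocompact, so $\gam(X\cup\Omega)$ is compact
and $\Omega\neq\emptyset$. We write $\alpha_0$ for the reduced positive root and
$\rho$ for the half-sum of the positive roots.

Two meromorphic operator families on $\C$ are attached to these data. The first
continues the resolvent $(\Delta_{\gam X}-\norm{\rho}^2-\zeta^2)^{-1}$ of the
positive Laplacian from the \emph{physical half-plane}
\[
\Hp:=\{\zeta\in\C\mid \Im\zeta>\max(0,\delta_\Gamma-\norm{\rho})\}.
\]
Its poles are the \emph{quantum resonances}. The second is the scattering matrix,
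which acts on sections of a line bundle over $\gam\Omega$ and is built from the
Knapp--Stein intertwiner. Its poles are the \emph{scattering poles}. In this
generality both continuations are due to Bunke and Olbrich \cite{BO00,BO12}.

The two sets of poles were compared by Guillop\'e and Zworski \cite{GZ97} for
surfaces, by Borthwick and Perry \cite{BP02} and Guillarmou \cite{Gu05} for
asymptotically hyperbolic manifolds, and by Hansen, Hilgert and Parthasarathy
\cite{HHP19} for $X$ itself. The present setting is that of Delarue and Hilgert
\cite{DH25}. Their main theorem makes two assertions about a point
$\zeta_0\notin-\frac i2\norm{\alpha_0}\N_0$:
\begin{itemize}
\item[(A)] $\zeta_0$ is a quantum resonance if and only if it is a scattering pole
and $\zeta_0\notin\Hp$.
\item[(B)] If both families have a simple pole at $\zeta_0$, then the boundary
value map is an isomorphism between the images of their residues.
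\end{itemize}
Their proof combines Kashiwara--Oshima boundary values in two variables
\cite{KO77}, the analysis of resolvent kernels in \cite{BO12}, the inversion of the
Poisson transform, Eisenstein series, and a lemma on poles supported on the diagonal.

We need none of these, nor the continuation theorems of Bunke and Olbrich. Our
argument rests on one operator, a weighted sum $\Pi_\mu$ over $\Gamma$ that acts on
functions on the \emph{closed} ball $X\cup\partial X$. The resolvent is obtained
from $\Pi_\mu$ in the interior and the scattering matrix from $\Pi_\mu$ on the
boundary. A partition of unity and the analytic Fredholm theorem continue
$\Pi_\mu$. The leading Laurent coefficients of both families then come from one
symmetric analytic kernel on $(X\cup\Omega)^2$, and the indicial equation shows
that restriction to $\Omega$ loses no information. This gives the following result
(Theorem~\ref{thm:main}), where $\N=\{1,2,\dots\}$.

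\medskip
\noindent{\bf Theorem.} {\it Let $\zeta_0\notin-\frac i2\norm{\alpha_0}\N_0$.

If $\zeta_0\notin i\norm{\alpha_0}\N$, then the resolvent and the scattering matrix
have poles of the same order $m\ge0$ at $\zeta_0$. For $m\geq1$ the boundary value
map is an isomorphism between the images of their leading Laurent coefficients.

If $\zeta_0\in i\norm{\alpha_0}\N$, then the scattering matrix has a simple pole.
Its residue is the sum of a non-zero differential operator and a finite rank
operator, and the image of the latter is the isomorphic image of the range of the
residue of the resolvent under the boundary value map.}
\medskip

Hence (A) and (B) hold at every $\zeta_0\notin-\frac i2\norm{\alpha_0}\N_0$ outside
the finite set $i\norm{\alpha_0}\N\setminus\Hp$, which is empty when
$\delta_\Gamma<\norm{\rho}+\norm{\alpha_0}$. This qualification is absent from
\cite{DH25} (we refer to the arXiv version), but no proof can avoid it: at each
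point of that finite set either (A) or (B) is false. See Corollary~\ref{cor:DH}
and the example in Remark~\ref{rem:example}. For asymptotically real hyperbolic
manifolds such differential residues are well known from Graham and Zworski
\cite{GZ03}.

Several ingredients are borrowed. Viewing the scattering kernel as a boundary
value of the resolvent kernel is common to \cite{GZ97,BP02,Gu05,HHP19,DH25}, and
the indicial equation is used to show that boundary values do not vanish in
\cite{BP02,Gu05}; compare also \cite{vdBS89}. On $\partial X$, the operator
$\Pi_\mu$ is the push-down of \cite{BO00}. Passing to the closed ball is close in
spirit to the use of higher-dimensional hyperbolic spaces in \cite{Ma98,BO00}. Our
continuation of $\Pi_\mu$ combines Sullivan's expansion property \cite{Su85} with
the standard estimate for transfer operators on $C^N$, for which see Ruelle
\cite{Ru89}. For other dynamical continuations of Poincar\'e series see
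\cite{PS94,GBLW26}.

\section{Setup}\label{sec:setup}

We scale the metric so that $\norm{\alpha_0}=1$, write $\rho$ for $\norm{\rho}$,
and use the parameters
\[
\mu:=-i\zeta,\qquad s:=\tfrac12(\rho+\mu).
\]
The excluded set becomes $\E:=-\frac12\N_0$, and $\Hp$ becomes
$\{\Re\mu>\max(0,\delta_\Gamma-\rho)\}$. Recall that $\delta_\Gamma\le2\rho$.

\subsection{The ball model}
We realize $X$ as the open unit ball of $\F^n$, with $n\ge2$,
$\F\in\{\R,\C,\mathbb H\}$ and $\nu:=\dim_\R\F$; see \cite[\S\S19--20]{Mo73}. The
group $G$ acts analytically on the closed ball $\Xb$, and $K$ acts by rotations,
transitively on $\partial X$. Let $o$ be the origin and
\[
\tau(x):=\tfrac14(1-|x|^2),\qquad q(x,y):=\tfrac14|1-\langle x,y\rangle|^2
\qquad(x,y\in\Xb).
\]
The polynomial $q$ is symmetric and is positive unless $x=y\in\partial X$. The
Riemannian distance is given by
\begin{equation}\label{eq:dist}
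\tau(x)\tau(y)/q(x,y)=(2\cosh d_X(x,y))^{-2}.
\end{equation}
In particular $\tau(x)=(2\cosh t)^{-2}$ for $x=\tanh(t)b$, $b\in\partial X$. For
$g\in G$ the function $j(g,y):=\tau(g^{-1}o)/q(g^{-1}o,y)$ is positive and analytic
on $\Xb$. The invariance of \eqref{eq:dist} gives
\begin{equation}\label{eq:j}
\tau(gy)=j(g,y)\tau(y),\qquad q(gx,gy)=j(g,x)j(g,y)q(x,y),
\end{equation}
so $j$ is a cocycle. Thus the operators
\[
T_\mu(g)\phi:=j(g,\cdot)^s\,(\phi\circ g)
\]
satisfy $T_\mu(h)T_\mu(g)=T_\mu(gh)$.

Put $m_1:=\nu(n-1)$ and $m_2:=\nu-1$, so that $2\rho=m_1+2m_2$. In the coordinates
$(t,b)$,
\[
\Delta_X=-\partial_t^2-(m_1\coth t+2m_2\coth 2t)\,\partial_t
+\frac{\Delta_1}{\sinh^2t}+\frac{\Delta_2}{\sinh^2 2t}
\]
with differential operators $\Delta_1,\Delta_2$ on $\partial X$. Since
$\partial_t=4\tau\,\partial_{|x|}$ and $\partial_t\tau=-2\tau\tanh t$, we have
\begin{equation}\label{eq:indicial}
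\Delta_X(\tau^pa)=\tau^p\big(4p(\rho-p)a+O(\tau)\big)
\end{equation}
for $p\in\C$ and $a$ smooth near a point of $\partial X$. We let $db$ be the
rotation invariant probability measure on $\partial X$, and normalize the invariant
measure on $X$ as $dx=(2\sinh t)^{m_1}(2\sinh2t)^{m_2}\,dt\,db$.

\subsection{The push-down}
The group $\Gamma$ acts properly discontinuously and cocompactly on
$Z:=X\cup\Omega$. For $\phi\in C(\Xb)$ define
\begin{equation}\label{eq:Pi}
\Pi_\mu\phi:=\sum_{\gamma\in\Gamma}(T_\mu(\gamma)\phi)|_Z .
\end{equation}
The orbit $\Gamma o$ accumulates only on $\Lambda$. Hence $q(\gamma^{-1}o,y)$ is
bounded below for $y$ in a compact subset of $Z$, and there
$j(\gamma,y)\asymp e^{-2d_X(o,\gamma o)}$. It follows that
$\Pi_\mu:C(\Xb)\to C(Z)$ is holomorphic for $\Re\mu>\delta_\Gamma-\rho$, where $C(Z)$
carries the topology of locally uniform convergence. If $\supp\phi\subset Z$, then
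the sum \eqref{eq:Pi} is locally finite and therefore entire in $\mu$.

A \emph{cutoff for} a compact set $W\subset Z$ is a function
$\eta\in C^\infty(\Xb)$ that equals $1$ near $\Lambda$ and vanishes near $W$.

\section{Resolvent kernels}\label{sec:resolvent}

Let $R_\mu$ and $R^\Gamma_\mu$ be the resolvents $(\Delta-\rho^2+\mu^2)^{-1}$ of $X$
and $\gam X$. We use the classical formula for $R_\mu$; see \cite{MW92} or
\cite[\S3]{HHP19}, and \cite[\S2]{Ko84} for its hypergeometric form. The
Harish-Chandra function
\[
c(\mu)=\frac{2^{\rho-\mu}\,\mathbf\Gamma(\nu n/2)\,\mathbf\Gamma(\mu)}
{\mathbf\Gamma(s)\,\mathbf\Gamma(s+1-\nu/2)},
\]
where $\mathbf\Gamma$ is Euler's function, has all its zeros and poles in $\E$. The
family $R_\mu:\CT(X)\to C^\infty(X)$ continues holomorphically to $\C\setminus\E$,
and it has the locally integrable kernel
\begin{equation}\label{eq:free}
\frac{\tau(x)^s\tau(y)^s}{2\mu c(\mu)}\,k_\mu(x,y),\qquad
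k_\mu(x,y):=q(x,y)^{-s}\,
{}_2F_1\Big(s,s+1-\frac\nu2;1+\mu;\frac{4\tau(x)\tau(y)}{q(x,y)}\Big).
\end{equation}

For $x\ne y$ in $\Xb$ the last argument lies in $[0,1)$. Therefore:
\begin{itemize}
\item[(k1)] $k_\mu(x,y)$ is holomorphic in $\mu\notin\E$ and jointly analytic in
$(\mu,x,y)$ for $x\neq y$ in $\Xb$, up to and across the boundary. On
$\partial X\times\partial X$ it equals $q^{-s}$.
\item[(k2)] $k_\mu(x,y)=k_\mu(y,x)=j(g,x)^sj(g,y)^sk_\mu(gx,gy)$, by \eqref{eq:j}.
\item[(k3)] $(\Delta_X-\rho^2+\mu^2)(\tau^sk_\mu(\cdot,y))=0$ on $X\setminus\{y\}$.
For $y\in X$ this holds because \eqref{eq:free} is the resolvent kernel, and for
$y\in\partial X$ it follows by continuity.
\end{itemize}
Given a cutoff $\eta$ for $W$, set
\begin{equation}\label{eq:H}
H_\mu(x,y):=\Pi_\mu\big(\eta\,k_\mu(x,\cdot)\big)(y)
\qquad(x\text{ near }W,\ y\in Z).
\end{equation}
We identify functions on $\gam X$ with their lifts to $X$. Every element of
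$\CT(\gam X)$ has the form $f_\Gamma:=\sum_\gamma f\circ\gamma$ with $f\in\CT(X)$.

\begin{lem}\label{lem:R}
Let $\Re\mu>\rho$, let $f\in\CT(X)$, and let $\eta$ be a cutoff for $\supp f$. Then
\begin{equation}\label{eq:R}
R^\Gamma_\mu f_\Gamma=\sum_{\gamma\in\Gamma}\big((1-\eta)R_\mu f\big)\circ\gamma
+\frac{\tau^s}{2\mu c(\mu)}\int_XH_\mu(x,\cdot)\,\tau(x)^sf(x)\,dx ,
\end{equation}
and the sum over $\Gamma$ is locally finite.
\end{lem}

\begin{proof}
The sum is locally finite because $\supp(1-\eta)$ is a compact subset of $Z$. By
\eqref{eq:free} and (k1), $\tau^{-s}R_\mu f$ extends continuously to $\Xb$. Splitting
it by means of $1=(1-\eta)+\eta$, we see that the right-hand side of \eqref{eq:R} is
\[
u:=\sum_\gamma(R_\mu f)\circ\gamma=\tau^s\,\Pi_\mu(\tau^{-s}R_\mu f).
\]
This function is $\Gamma$-invariant and satisfies
$(\Delta_X-\rho^2+\mu^2)u=f_\Gamma$ in the sense of distributions. On a compact
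subset of $Z$ whose translates cover $Z$ we have $|u|\le C|\tau^s|$, and
$\tau^s\in L^2(X)$. So $u\in L^2(\gam X)$. As $\Delta_{\gam X}$ is essentially
self-adjoint, $u$ lies in its domain, and $u=R^\Gamma_\mu f_\Gamma$.
\end{proof}

\section{Scattering matrices}\label{sec:scattering}

\subsection{Principal series and intertwiners}
In the compact picture, the spherical principal series is the representation
$g\mapsto T_{-\mu}(g^{-1})$ on $C^{\pm\infty}(\partial X)$. The Jacobian of $g$ on
$\partial X$ is $j(g,\cdot)^\rho$, so $T_{-\mu}(g^{-1})$ is the transpose of
$T_\mu(g)$. The Knapp--Stein intertwiner is given for $\Re\mu<0$ by
\begin{equation}\label{eq:J}
\hat J_\mu h(b)=\int_{\partial X}q(b,b')^{-s}h(b')\,db'.
\end{equation}
By \cite[Thm.~3]{KS71} it continues meromorphically to $\C$ as a family of
continuous operators on $C^{\pm\infty}(\partial X)$, and
$\hat J_\mu T_{-\mu}(g)=T_\mu(g)\hat J_\mu$. Formula \eqref{eq:J} remains valid for
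all $\mu$ when $b\notin\supp h$.

The poles of $\hat J_\mu$ are simple and are exactly the points of $\N_0$. To recall
why, note that in a Bruhat chart $(v,w)\in\R^{m_1}\times\R^{m_2}$ centered at $b$
the kernel is $(|v|^4+|w|^2)^{-s}$, up to a smooth nowhere vanishing factor that is
entire in $\mu$. Give $v$ the weight $1$ and $w$ the weight $2$. A Taylor term of
weight $l$ then contributes a multiple of $(l-2\mu)^{-1}$. This multiple vanishes
for odd $l$, by the symmetry $v\mapsto-v$, and is non-zero for the term $|v|^l$ with
$l$ even.

Put $J_\mu:=\hat J_\mu/c(\mu)$. Outside $\E$ the poles of $J_\mu$ are therefore the
points $l\in\N$, and
\[
D_l:=\Res_{\mu=l}J_\mu
\]
is a non-zero differential operator intertwining $T_{-l}$ with $T_l$. By
equivariance it is non-zero on every open set.

\subsection{Scattering matrices}
The scattering matrix acts on sections of a line bundle over $\gam\Omega$. These
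are the functions on $\Omega$ invariant under $T_{-\mu}(\Gamma)$, and a family of
sections is holomorphic if it is so as a family of functions on $\Omega$. For
$h\in\CT(\Omega)$ the locally finite sum
$h_{\Gamma,\mu}:=\sum_\gamma T_{-\mu}(\gamma)h|_\Omega$ is such a section. For
$\Re\mu>\delta_\Gamma-\rho$ the extension map of \cite[\S4]{BO00} is the transpose
of the push-down on $\partial X$. That is,
\begin{equation}\label{eq:ext}
\mathrm{ext}_\mu(h_{\Gamma,\mu})=\sum_{\gamma\in\Gamma}T_{-\mu}(\gamma)h ,
\end{equation}
with convergence in $C^{-\infty}(\partial X)$.

\begin{defn}[{\cite{BO00,DH25}}]
The \emph{scattering matrix} $S^\Gamma_\mu$ is the meromorphic continuation of
$\mathrm{res}\circ J_\mu\circ\mathrm{ext}_\mu$, where $\mathrm{res}$ is restriction
to $\Omega$.
\end{defn}

If $\chi\in\CT(\Omega)$ satisfies $\sum_\gamma\chi\circ\gamma=1$, then
multiplication by $\chi$ is a right inverse of $h\mapsto h_{\Gamma,\mu}$. So the
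order of a pole of $S^\Gamma_\mu$, and the image of its leading coefficient, can be
read off from the family $h\mapsto S^\Gamma_\mu h_{\Gamma,\mu}$.

\begin{rem}[Comparing conventions]
The principal series parameter of \cite{DH25} is $\lambda=i\zeta=-\mu$. The
normalizing factor $c_\C(\lambda)$ used there is our $c(\mu)$, and the operator
$\mathbf S^\Gamma_\zeta$ defined there is our $S^\Gamma_\mu$. Replacing $\zeta$ by
$\mu$, or rescaling the metric, multiplies Laurent coefficients by non-zero
constants.
\end{rem}

\begin{lem}\label{lem:S}
Let $\Re\mu>\rho$ with $\mu\notin\N$, let $h\in\CT(\Omega)$, and let $\eta$ be a
cutoff for $\supp h$. Then, on $\Omega$,
\begin{equation}\label{eq:S}
S^\Gamma_\mu h_{\Gamma,\mu}=\sum_{\gamma\in\Gamma}T_\mu(\gamma)\big((1-\eta)J_\mu h\big)
+\frac1{c(\mu)}\int_\Omega H_\mu(b,\cdot)\,h(b)\,db ,
\end{equation}
and the sum over $\Gamma$ is locally finite.
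\end{lem}

\begin{proof}
Applying $J_\mu$ to \eqref{eq:ext} gives
$S^\Gamma_\mu h_{\Gamma,\mu}=\sum_\gamma T_\mu(\gamma)J_\mu h|_\Omega$. Split
$J_\mu h$ as before. By \eqref{eq:J} and (k1) we have
$\eta J_\mu h=c(\mu)^{-1}\int\eta\,k_\mu(b,\cdot)h(b)\,db$ on $\partial X$.
\end{proof}

\section{Relating the two families}

By Lemmas~\ref{lem:R} and~\ref{lem:S}, both families are governed by the kernel
$H_\mu$. We first continue it and then examine its polar part.

\subsection{Continuation of the push-down}

\begin{prop}\label{prop:Pi}
For every $r>0$ there is $N\in\N$ such that $\Pi_\mu:C^N(\Xb)\to C(Z)$ continues
meromorphically to $\{\Re\mu>-r\}$, with polar Laurent coefficients of finite rank.
\end{prop}

\begin{proof}
Derivatives are taken with respect to the Euclidean structure of $\F^n$. We claim
that for each $\xi\in\Lambda$ there is $\gamma\in\Gamma$ with
\begin{equation}\label{eq:contract}
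\norm{D\gamma(y)}<\tfrac12\quad\text{and}\quad j(\gamma,y)<\tfrac12
\end{equation}
at $y=\gamma^{-1}\xi$. Write $\xi=ke_1$ with $k\in K$, and let
\[
a_t(x_1,x'):=(x_1\cosh t+\sinh t,\;x')\,(x_1\sinh t+\cosh t)^{-1}.
\]
Then $a_te_1=e_1$, $\norm{Da_t(e_1)}=e^{-t}$ and $j(a_t,e_1)=e^{-2t}$ for $t\geq0$.
By convex-cocompactness the ray $ka_to$, which ends at $\xi$, stays at bounded
distance from $\Gamma o$ (see \cite{Bo95}). So for every $t\ge0$ there is
$\gamma=ka_tg\in\Gamma$ with $g$ in a fixed compact subset of $G$. As $gy=e_1$, the
chain rule and the cocycle identity give \eqref{eq:contract} for large $t$.

Since $\Lambda$ is compact, we can now choose $\gamma_1,\dots,\gamma_p\in\Gamma$ and
a smooth partition of unity $\chi_0,\dots,\chi_p$ on $\Xb$ such that
$\supp\chi_0\subset Z$ and, for $i\geq1$, the element $\gamma_i$ satisfies
\eqref{eq:contract} on $\gamma_i^{-1}\supp\chi_i$. Define the entire family
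\[
L_\mu\phi:=\sum_{i=1}^pT_\mu(\gamma_i)(\chi_i\phi)
\]
of bounded operators on $C^N(\Xb)$. For $\Re\mu>\delta_\Gamma-\rho$ we have
$\Pi_\mu T_\mu(\gamma_i)=\Pi_\mu$, and hence
\begin{equation}\label{eq:renewal}
\Pi_\mu(1-L_\mu)=\Pi_\mu\chi_0 .
\end{equation}
The right-hand side is entire because $\supp\chi_0\subset Z$. It remains to invert
$1-L_\mu$.

Let $\norm{\phi}_N:=\max_{l\le N}\sup\norm{D^l\phi}$, using the operator norms of
multilinear forms. By \eqref{eq:contract}, the weights
$\sum_{i\geq 1}|T_\mu(\gamma_i)\chi_i|$ are bounded on $\Xb$ by a constant $M$ that
is uniform for $\Re\mu>-r$. The only terms of $D^N(L_\mu\phi)$ that contain
$D^N\phi$ are
$(T_\mu(\gamma_i)\chi_i)\,(D^N\phi\circ\gamma_i)(D\gamma_i,\dots,D\gamma_i)$. Thus
\[
\norm{L_\mu\phi}_N\le2^{-N}M\norm{\phi}_N+C_{N,\mu}\norm{\phi}_{N-1}.
\]
Fix $N\geq1$ with $2^{-N}M\le\frac12$. Then
\[
\norm{\phi}_N\le2\norm{(1-L_\mu)\phi}_N+2C_{N,\mu}\norm{\phi}_{N-1}.
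\]
As the inclusion $C^N(\Xb)\subset C^{N-1}(\Xb)$ is compact, $1-L_\mu$ has closed
range and finite-dimensional kernel whenever $\Re\mu>-r$.

For real $\mu\to+\infty$, the bound on $j$ in \eqref{eq:contract} gives
$\norm{L_\mu}\le C_N(1+s)^N2^{-s}\to0$, so $1-L_\mu$ is invertible there. The index
of semi-Fredholm operators is locally constant \cite[Thm.~IV.5.17]{Ka76}. Hence
$1-L_\mu$ is Fredholm on the whole half-plane. By the analytic Fredholm theorem
\cite[Thm.~C.8]{DZ19} its inverse is meromorphic, with polar coefficients of finite
rank. Now \eqref{eq:renewal} gives the continuation
$\Pi_\mu=\Pi_\mu\chi_0(1-L_\mu)^{-1}$.
\end{proof}

Consequently $H_\mu$, and with it the right-hand sides of \eqref{eq:R} and
\eqref{eq:S}, continue meromorphically to $\C\setminus\E$. By the identity theorem,
\eqref{eq:R} and \eqref{eq:S} hold on all of this set.

\subsection{Boundary values}
Let $\mu\notin\E$. We denote by $\mathcal O_\mu$ the space of functions $a$ that are
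analytic on $Z$, up to and across $\Omega$, and satisfy
$(\Delta_X-\rho^2+\mu^2)(\tau^sa)=0$ on $X$. The \emph{boundary value} of
$u=\tau^sa$ is
\[
\beta_\mu u(b):=\lim_{t\to\infty}e^{(\rho+\mu)t}u(\tanh(t)b)=a(b),\qquad b\in\Omega .
\]
This is the leading coefficient for the exponent $\rho+\mu=\rho-i\zeta$. So on these
eigenfunctions $\beta_\mu$ is the boundary value map of \cite{HHP19,DH25}, taken on
$\Omega$.

\begin{lem}\label{lem:unique}
If $a\in\mathcal O_\mu$ vanishes on $\Omega$, then $a=0$.
\end{lem}

\begin{proof}
Suppose $a\ne0$. Since $a$ is analytic and $Z$ is connected, near a point of
$\Omega$ we can write $a=\tau^la_0$, where $l\ge1$ and $a_0$ is analytic and not
identically zero on the boundary. By \eqref{eq:indicial} with $p=s+l$,
\[
0=\tau^{-s-l}(\Delta_X-\rho^2+\mu^2)(\tau^{s+l}a_0)=-4l(l+\mu)a_0+O(\tau).
\]
This forces $\mu=-l\in\E$, which is excluded.
\end{proof}

\subsection{Comparison of the polar parts}
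Fix $\mu_0\notin\E$ and put $s_0:=\frac12(\rho+\mu_0)$. Changing the cutoff in
\eqref{eq:H} changes $H_\mu(x,y)$ by a finite sum that is holomorphic at $\mu_0$. So
the polar part of $H_\mu(x,y)$ at $\mu_0$ is well defined for all
$(x,y)\in Z\times Z$. Let $m\ge0$ be the largest pole order that occurs. It is at
most the pole order of $\Pi_\mu$.

\begin{lem}\label{lem:A}
If $m\ge1$, then there are a finite-dimensional space $0\neq V\subset\mathcal O_{\mu_0}$
and two bases $(a_i)$, $(a_i')$ of $V$ such that
\[
A(x,y):=\lim_{\mu\to\mu_0}(\mu-\mu_0)^mH_\mu(x,y)=\sum_ia_i(x)\,a_i'(y)
\qquad(x,y\in Z).
\]
\end{lem}

\begin{proof}
By (k1), $(\mu,x)\mapsto\eta\,k_\mu(x,\cdot)$ is an analytic map into $C^N(\Xb)$ for
$\mu$ near $\mu_0$ and $x$ near $W$. The function $A(x,\cdot)$ is a finite sum of
polar coefficients of $\Pi_\mu$ applied to Taylor coefficients in $\mu$ of this map.
By Proposition~\ref{prop:Pi}, $x\mapsto A(x,\cdot)$ is therefore analytic on $Z$,
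with values in a finite-dimensional subspace of $C(Z)$. So
$A=\sum_ia_i\otimes a_i'$ with linearly independent analytic functions $a_i$ and
linearly independent continuous functions $a_i'$. Let
\[
V:=\operatorname{span}\{a_i\}=\operatorname{span}\{A(\cdot,y)\mid y\in Z\}.
\]
This space is non-zero by the choice of $m$. By (k3),
$(\Delta_X-\rho^2+\mu^2)(\tau^sH_\mu(\cdot,y))=0$ in $X$ near $W$. Taking the leading
Laurent coefficient gives $V\subset\mathcal O_{\mu_0}$.

It remains to show that $A$ is symmetric, since then the $a_i'$ also span $V$. For
$x\notin\Gamma y$ and $\Re\mu>\rho$ consider the series
\[
\sum_{\gamma\in\Gamma}j(\gamma,y)^s\,k_\mu(x,\gamma y).
\]
It differs from $H_\mu(x,y)$ by a finite sum that is holomorphic on $\C\setminus\E$.
It is symmetric in $x$ and $y$, because its general term equals
$j(\gamma^{-1},x)^sk_\mu(y,\gamma^{-1}x)$ by (k2). Hence $A(x,y)=A(y,x)$ for
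$x\notin\Gamma y$, and by continuity for all $x,y\in Z$.
\end{proof}

Everything is now in place for the theorem.

\begin{thm}\label{thm:main}
Let $\mu_0\notin-\frac12\N_0$.
\begin{enumerate}
\item If $\mu_0\notin\N$, then $R^\Gamma_\mu$ and $S^\Gamma_\mu$ have poles of the
same order $m\geq0$ at $\mu_0$. If $m\geq1$, then their leading Laurent coefficients
have finite rank, and $\beta_{\mu_0}$ maps the image of the first isomorphically
onto the image of the second.
\item If $\mu_0=l\in\N$, then $R^\Gamma_\mu$ has at most a simple pole at $l$, and
$S^\Gamma_\mu$ has a simple pole with residue $D_l+F$, where $F$ has finite rank.
The map $\beta_l$ sends the image of $\Res_{\mu=l}R^\Gamma_\mu$ isomorphically onto
the image of $F$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The locally finite sums in \eqref{eq:R} and \eqref{eq:S} are holomorphic at
$\mu_0$, and $\mu c(\mu)$ and $c(\mu)$ are holomorphic and non-zero there. If
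$H_\mu$ has pole order $m=0$, then both families are holomorphic at $\mu_0$. If
$m\ge1$, then Lemma~\ref{lem:A} gives
\begin{align}
\lim_{\mu\to\mu_0}(\mu-\mu_0)^mR^\Gamma_\mu f_\Gamma
&=\frac{1}{2\mu_0c(\mu_0)}\sum_i\Big(\int_Xa_i\tau^{s_0}f\,dx\Big)\,\tau^{s_0}a_i',
\label{eq:leadR}\\
\lim_{\mu\to\mu_0}(\mu-\mu_0)^mS^\Gamma_\mu h_{\Gamma,\mu}
&=\frac1{c(\mu_0)}\sum_i\Big(\int_\Omega a_ih\,db\Big)\,a_i'|_\Omega .
\label{eq:leadS}
\end{align}
The $a_i$ are linearly independent on $X$, because $X$ is dense in $Z$. They are
linearly independent on $\Omega$ by Lemma~\ref{lem:unique}. So, as $f$ and $h$ vary,
\eqref{eq:leadR} runs through $\tau^{s_0}V$ and \eqref{eq:leadS} runs through
$V|_\Omega$. By Lemma~\ref{lem:unique} again,
$\beta_{\mu_0}:\tau^{s_0}V\to V|_\Omega$ is bijective. Both spaces are non-zero, so
both poles have order exactly $m$.

(2) The argument for $R^\Gamma_\mu$ is unchanged, so its pole order is again $m$.
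For non-real $\mu$ with $\Re\mu>0$, self-adjointness gives
$\norm{R^\Gamma_\mu}_{L^2\to L^2}\le|\Im\mu^2|^{-1}$, whence $m\le1$. The sum over
$\Gamma$ in \eqref{eq:S} now has a simple pole. Since $D_l$ is local, its residue is
$\sum_\gamma T_l(\gamma)D_lh=D_lh_{\Gamma,l}$. The residue of the integral term is
zero if $m=0$, and is the right-hand side of \eqref{eq:leadS} if $m=1$. This defines
$F$, and its image is identified as in (1). Finally, a non-zero differential
operator has infinite rank, so $D_l+F\neq0$.
\end{proof}

\begin{cor}\label{cor:DH}
Assertions {\rm(A)} and {\rm(B)} hold at every $\mu_0\notin-\frac12\N_0$ except the
integers $l$ with $1\le l\le\delta_\Gamma-\rho$. At each of these integers one of
the two assertions fails.
\end{cor}

\begin{proof}
On $\Hp$ the family $\Pi_\mu$ is holomorphic, so by \eqref{eq:R} there are no
resonances in $\Hp$. For $\mu_0\notin\N$, both assertions thus follow from
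Theorem~\ref{thm:main}(1). An integer $l\geq1$ with $l>\delta_\Gamma-\rho$ lies in
$\Hp$, so both sides of (A) are false there and (B) is vacuous.

Now let $1\le l\le\delta_\Gamma-\rho$. By Theorem~\ref{thm:main}(2), $l$ is a
scattering pole outside $\Hp$. If it is not a resonance, then (A) fails. If it is,
then both poles are simple, the residue of $R^\Gamma_\mu$ has finite rank and that
of $S^\Gamma_\mu$ has infinite rank, so (B) fails.
\end{proof}

\begin{rem}[The exceptional integers occur]\label{rem:example}
Let $\Gamma$ be a torsion-free cocompact lattice in $\mathrm{SO}_0(4,1)$, regarded
as a convex-cocompact subgroup of $G=\mathrm{SO}_0(5,1)$. Then $\rho=2$ and
$\delta_\Gamma=3$, so Corollary~\ref{cor:DH} applies with $l=1$. If $t$ denotes the
signed distance to the invariant hyperplane, then $(\cosh t)^{-3}$ is an
$L^2$-eigenfunction on $\gam X$ with eigenvalue $3=\rho^2-1$. So $l=1$ is a
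resonance, and it is (B) that fails. The term $D_l$ is supported on the diagonal,
which is why a comparison of kernels away from the diagonal does not detect it.
\end{rem}

\end{document}
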